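\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Horn}{\operatorname{Horn}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Polynomial bases and monodromy of Horn systems]
{Puiseux polynomial bases and maximally reducible monodromy of bivariate Horn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sadykov and Tanab\'e states that the Horn system of a lattice polygon has maximally reducible monodromy for some parameters exactly when the polygon is a zonotope or the Minkowski sum of a triangle and segments parallel to its sides. We show that a pentagon violates the ``only if'' part, and we give a short proof of a corrected theorem. These polygons are precisely the ones that admit a basis of Puiseux polynomial solutions. The statement about monodromy holds outside an explicit exceptional class of polygons, all of which have between four and eight side directions.
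\end{abstract}

\maketitle

\section{Introduction}

The monodromy of a hypergeometric system in several variables is seldom known explicitly, so it is natural to ask first when it is as simple as possible. In one variable the monodromy group was described by Beukers and Heckman~\cite{BH}. Cattani, Dickenstein and Sturmfels~\cite{CDS} asked which Gelfand--Kapranov--Zelevinsky systems have rational solutions, and configurations of codimension two were treated in~\cite{CDR}. Sadykov and Tanab\'e~\cite{ST} asked when the solution space of a bivariate Horn system is a direct sum of invariant lines. Their main result, \cite[Theorem~6.1]{ST}, says that this happens for some parameters if and only if the polygon of the system is a zonotope or the Minkowski sum of a triangle and segments parallel to its sides. Their argument uses Mellin--Barnes integrals, amoebas and a case analysis of domains of convergence.

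The aim of this paper is a simpler proof. The theorem cannot be proved as printed, because \emph{its ``only if'' part is false}. In Example~\ref{ex:pentagon} we give a Horn system, defined by a pentagon with four side directions, whose solution space has the basis
\[
\frac1x,\qquad \frac1y,\qquad \frac{4xy-x-y}{xy\sqrt{1-4xy}}.
\]
The proof of \cite[Proposition~6.6]{ST} discards resonant parameters on the ground that they produce Jordan blocks. This example is resonant and has diagonal monodromy.

What we prove is Theorem~\ref{thm:main}. It contains the ``if'' part for all polygons. It contains the ``only if'' part, with arbitrary complex parameters, for all polygons that are not exceptional in the sense of Definition~\ref{def:exceptional}. It also shows that, with no exceptions, the two classes of polygons are exactly those that admit a Puiseux polynomial basis. We do not determine which exceptional polygons have maximally reducible monodromy. We have found neither the counterexample nor another proof in the literature.

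For sufficiency we count polynomial solutions by a Hilbert function. The parameters for which the count works are Zariski dense, so no rank has to be computed at special parameters. For necessity we attach a curve in $\C^2/\Z^2$ to each side of the polygon. One series shows that these curves must satisfy a balancing condition, and the Pl\"ucker relation shows that this condition forces the polygon to be a zonotope or to have three directions. Apart from textbook facts, the only result we quote is the generic rank formula of Dickenstein, Matusevich and Sadykov~\cite{DMS}. No statement of~\cite{ST} is used.

Several ideas come from earlier work. Placing polynomial solutions in parallelograms and comparing their number with the rank is the plan of~\cite{ST}. The description of their supports by lattice graphs is from~\cite{DMS,DMM}. Our series is a $\Gamma$-series~\cite{GKZ,SST} whose exponent is perturbed by the method of Frobenius, as in~\cite{Saito}. Reduction to hypergeometric series in one variable is the method of~\cite{CDS,CDR}, and a different balancing condition on plane vectors is studied in~\cite{CD}.

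\section{Notation and basic definitions}

We use the following notation:

$A$ is an integer $m\times2$ matrix of rank $2$ whose rows $A_1,\dots,A_m$ sum to zero;

$c\in\C^m$ is the vector of parameters, and $L_i(s)=\langle A_i,s\rangle+c_i$ for $s\in\C^2$;

$d_j(A)=\sum_i\max(A_{ij},0)$ for $j=1,2$;

$\theta=(\theta_1,\theta_2)$, where $\theta_j=x_j\,\partial/\partial x_j$;

$(z)_k=z(z+1)\cdots(z+k-1)$;

$\gamma(z)=e^{\pi\sqrt{-1}\,z}/\Gamma(1-z)$. This entire function satisfies $\gamma(z+1)=z\gamma(z)$. Its zeros are the positive integers, and they are simple.

\begin{definition}
For $w\in\Z^2$ put
\[
P_w(s)=\prod_{i:\,\langle A_i,w\rangle>0}\bigl(L_i(s)\bigr)_{\langle A_i,w\rangle},
\qquad H_w=x^wP_w(\theta)-P_{-w}(\theta).
\]
The \emph{Horn system} $\Horn(A,c)$ is $H_{e_1}f=H_{e_2}f=0$.
\end{definition}

This is the system of~\cite{ST}, and as in that paper we consider only systems of finite rank. Their solutions form a local system on the complement of an algebraic curve in $(\C^*)^2$. The monodromy is \emph{maximally reducible} if the solution space is a direct sum of invariant lines. A \emph{Puiseux polynomial} is a finite linear combination of monomials $x^s$ with $s\in\C^2$. It is \emph{pure} if its exponents are congruent modulo $\Z^2$, in which case it spans an invariant line.

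\begin{definition}
For a convex lattice polygon $\cP$, the rows of the matrix $A(\cP)$ are the primitive outer normals to the sides of $\cP$, each repeated as many times as the lattice length of its side. A \emph{direction} of $\cP$ is a row of $A(\cP)$ taken up to sign.
\end{definition}

Delete pairs of opposite rows from $A(\cP)$ for as long as possible. Nothing remains if and only if $\cP$ is a zonotope, that is, a Minkowski sum of segments. Otherwise the remaining rows sum to zero and so have at least three directions. If $\cP$ has only three directions, they are the normals of a triangle. Hence \emph{$\cP$ is a zonotope or the sum of a triangle and segments parallel to its sides if and only if $\cP$ is a zonotope or has exactly three directions.}

A formal series $\sum F(s)x^s$ is annihilated by $H_w$ if and only if
\begin{equation}\label{eq:rec}
P_w(s)F(s)=P_{-w}(s+w)F(s+w)
\end{equation}
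for all $s$. For $J\subset\{1,\dots,m\}$ let
\[
S_J=\{s\in\C^2: L_i(s)\in\Z_{\le0}\text{ for all }i\in J\}.
\]

\begin{lemma}\label{lem:cut}
{\rm(1)} Suppose that $F$ satisfies \eqref{eq:rec} whenever $s$ and $s+w$ lie in $S_J$. Then the function equal to $F$ on $S_J$ and to zero elsewhere satisfies \eqref{eq:rec} for all $s$.

{\rm(2)} This applies, for every $w$, to $F=\prod_ig_i(L_i)$, where each $g_i$ is $\gamma$ or $\Gamma$, and $\Gamma$ is used only if $L_i>0$ on $S_J$.
\end{lemma}

\begin{proof}
If $s\in S_J$ and $s+w\notin S_J$, then $L_i(s)\le0<L_i(s)+\langle A_i,w\rangle$ for some $i\in J$, so $P_w(s)=0$. The opposite case is symmetric. This gives (1), and (2) follows from $g_i(z+k)=(z)_kg_i(z)$.
\end{proof}

\section{The rank and the series solutions of a Horn system}

\subsection{The generic rank.}

The rows need not be primitive in the following theorem.

\begin{theorem}[{\cite[Theorem~2.5]{DMS}}]\label{thm:DMS}
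For generic $c$ the system $\Horn(A,c)$ is holonomic of rank
\[
r(A)=d_1(A)\,d_2(A)-\sum|A_{i1}A_{j2}|,
\]
where the sum is over the unordered pairs of rows $A_i,A_j$ that are negative multiples of each other.
\end{theorem}

The conclusion holds on a nonempty Zariski open set of parameters. Indeed, a Gr\"obner basis of the Horn ideal over the field $\C(c_1,\dots,c_m)$ is computed in finitely many steps, so it specializes to a Gr\"obner basis for all $c$ outside an algebraic hypersurface. Holonomicity and rank are read off from the initial ideal \cite[Section~1.4]{SST}. They are therefore constant outside this hypersurface, where Theorem~\ref{thm:DMS} determines them.

\subsection{Walls and the series attached to them.}\label{sec:walls}

Here $A=A(\cP)$ and $c\in\C^m$ is arbitrary. We regard the points $\Lambda$ of $\C^2/\Z^2$ as cosets in $\C^2$.

\begin{definition}
The \emph{wall} of the row $A_i$ is $C_i=\{\Lambda\in\C^2/\Z^2:L_i\in\Z\text{ on }\Lambda\}$. Let $C$ be a wall and $v$ a primitive vector orthogonal to its row. For $\Lambda\in C$ put
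\[
p(\Lambda)=\#\{j:\Lambda\in C_j,\ \langle A_j,v\rangle>0\},\qquad
q(\Lambda)=\#\{j:\Lambda\in C_j,\ \langle A_j,v\rangle<0\}.
\]
We call $\Lambda$ a \emph{vertex} of $C$ if $p(\Lambda)+q(\Lambda)>0$. The wall is \emph{balanced} if $p=q$ at all of its points.
\end{definition}

The walls of parallel rows are equal or disjoint. The walls of nonparallel rows $A_i,A_j$ meet in $|\det(A_i,A_j)|$ points. If $\Lambda\in C$, then the points of $C$ are $\Lambda+yv$ with $y\in\C/\Z$.

Fix a wall $C$ and number the rows so that $C=C_1$ and $\operatorname{Re}c_1$ is largest among the rows that equal $A_1$ and have wall $C$. Choose $u\in\Z^2$ with $\langle A_1,u\rangle=-1$. Then $t=x^u$ and $z=x^v$ are coordinates on $(\C^*)^2$. The set $S_{\{1\}}$ is the union of the lines $\ell_n=\{L_1=-n\}$, $n\ge0$. On this set let
\[
\varphi=\prod_ig_i(L_i),
\]
where $g_i=\Gamma$ if $A_i=-A_1$ and $L_i$ is a positive integer on $\ell_0$, and $g_i=\gamma$ otherwise. Extend $\varphi$ by zero. By Lemma~\ref{lem:cut} it satisfies \eqref{eq:rec} for all $w$.

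The factors of the rows $\pm A_1$ are constant on each line $\ell_n$. We call the line \emph{active} if none of them vanishes there. Our choices make $\ell_0$ active. For $s$ on an active line, the order of vanishing of $\varphi(s+\varepsilon v)$ at $\varepsilon=0$ is
\[
\ord(s)=\#\{j:\langle A_j,v\rangle\ne0,\ L_j(s)\in\Z_{>0}\}.
\]
In particular, if $s\in\Lambda$ and $k\in\Z$, then
\begin{equation}\label{eq:ends}
\ord(s+kv)=p(\Lambda)\ \text{ for }k\gg0,\qquad
\ord(s+kv)=q(\Lambda)\ \text{ for }k\ll0.
\end{equation}

Call $\Lambda\in C$ \emph{admissible} if either $q(\Lambda)>p(\Lambda)$, or $q(\Lambda)=p(\Lambda)>0$ and $\ord(s)\ge p(\Lambda)$ for all $s\in\Lambda$ on active lines. An unbalanced wall has an admissible point, after replacing $v$ by $-v$ if necessary.

\begin{lemma}\label{lem:series}
Let $\Lambda$ be admissible and $s_0\in\Lambda\cap\ell_0$. For some $K,\rho>0$ the system $\Horn(A,c)$ has a solution
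\[
f=x^{s_0}\sum_{n\ge0}t^nf_n(z),\qquad f_n(z)=\sum_{k\ge-K(n+1)}f_{nk}(\log z)\,z^k,
\]
that converges for $0<|z|<\rho$, $0<|t|<\rho|z|^K$. The $f_{nk}$ are polynomials of degree at most $p(\Lambda)$, and $H_vf=0$. If $\ell_n$ is active, then $f_{nk}\ne0$ for all large $k$.
\end{lemma}

\begin{proof}
Write $p=p(\Lambda)$, $q=q(\Lambda)$ and $s=s_0+nu+kv$. Let $f_{nk}$ be the coefficient of $\varepsilon^p$ in $\varphi(s+\varepsilon v)z^\varepsilon$. The formal sum $\sum_s\varphi(s+\varepsilon v)x^{s+\varepsilon v}$ is annihilated by every $H_w$, hence so is its coefficient $f$ at $\varepsilon^p$.

If $q>p$, then $f_{nk}\ne0$ implies $\ord(s)<q$. Hence $L_j(s)\le0$ for one of the rows counted by $q$. If $q=p$, then the $f_{nk}$ are constants. In this case we fix a row $j$ counted by $q$ and discard the terms with $L_j(s)>0$, which is allowed by Lemma~\ref{lem:cut}(1). These rows have $\langle A_j,v\rangle<0$, so in both cases the support lies in a set $k\ge-K(n+1)$. The last assertion follows from \eqref{eq:ends}.

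For convergence put $b_i=\langle A_i,s-s_0\rangle$ and $B=\sum|b_i|$. For $|\varepsilon|=1$, Stirling's formula bounds the $i$-th factor of $\varphi(s+\varepsilon v)$ by $M^{1+|b_i|}|b_i|^{b_i}$, where $M$ is a constant and $0^0=1$. Since $\sum b_i=0$,
\[
\prod_i|b_i|^{b_i}\le\prod_{b_i<0}(B/|b_i|)^{|b_i|}\le e^{mB}.
\]
By Cauchy's inequality the coefficients of $f_{nk}$ grow at most exponentially in $n+|k|$. Thus $f$ is dominated by a geometric series in $z$ and $t/z^K$.
\end{proof}

\section{Polynomial solutions in triangles, parallelograms and trapezoids}

In this section $c\in\Z^m$, and the rows need not be primitive. We consider sets $J$ of rows that span the plane and are of one of two kinds.

\smallskip
(T) Three rows with sum zero. We let $-N$ be the sum of their forms $L_i$, which is a constant, and we put $\delta_j=\sum_{i\in J}\max(A_{ij},0)$.

\smallskip
(Q) Four rows $a,-a,b,b'$ with $ka+b+b'=0$ for an integer $k\ge0$. Indexing the forms by their rows, we put
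\begin{gather*}
N=-(L_a+L_{-a}),\qquad M=-(kL_a+L_b+L_{b'}),\\
\alpha_j=|a_j|,\qquad \delta_j=k\max(a_j,0)+\max(b_j,0)+\max(b'_j,0).
\end{gather*}

\begin{lemma}\label{lem:cell}
Suppose that each of $L_1,\dots,L_m$ is either positive on all of $S_J$ or nonpositive on all of $S_J$. Then the number of linearly independent pure Puiseux polynomial solutions supported in $S_J$ is at least
\[
\begin{array}{ll}
\delta_1\delta_2&\text{in case {\rm(T)}, if }N\ge\delta_1+\delta_2;\\[2pt]
\alpha_1\delta_2+\alpha_2\delta_1-k\alpha_1\alpha_2&\text{in case {\rm(Q)}, if }N\ge\alpha_1+\alpha_2,\ M-kN\ge\delta_1+\delta_2.
\end{array}
\]
\end{lemma}

\begin{proof}
Let $F=\prod g_i(L_i)$, with $g_i=\Gamma$ for the positive forms and $g_i=\gamma$ for the others. It has no zeros on the finite set $S_J$. Make $S_J$ a graph by joining points that differ by $e_1$ or $e_2$. By Lemma~\ref{lem:cut}, the sum of $F(s)x^s$ over any connected component is a solution. It remains to count the components.

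The map $s\mapsto\prod_{i\in J}y_i^{-L_i(s)}$ identifies $S_J$ with the set of monomials of one degree $D$ in the ring $\C[y_i:i\in J]$. In case (T) the variables have degree $1$ and $D=N$. In case (Q) they have degrees $(1,k),(1,0),(0,1),(0,1)$ and $D=(N,M)$. The differences of adjacent monomials are, up to sign, the monomial multiples of degree $D$ of the binomials
\[
T_j=\prod_{i\in J}y_i^{\max(A_{ij},0)}-\prod_{i\in J}y_i^{\max(-A_{ij},0)},\qquad j=1,2.
\]
These are homogeneous, of degree $D_j=\delta_j$ in case (T) and $D_j=(\alpha_j,\delta_j)$ in case (Q). So the number of components is the dimension of the degree $D$ part of the quotient ring by $(T_1,T_2)$. Let $h(D)$ count the monomials of degree $D$. Because of the syzygy $T_2T_1-T_1T_2=0$, this dimension is at least
\[
h(D)-h(D-D_1)-h(D-D_2)+h(D-D_1-D_2).
\]
In the stated ranges $h(N)=\binom{N+2}{2}$ and $h(N,M)=(N+1)(M+1-kN/2)$ at all four arguments. The second differences of these polynomials are the numbers claimed.
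\end{proof}

\section{Balanced and unbalanced walls}

We return to $A=A(\cP)$ and arbitrary $c$. The first lemma is all the combinatorics we need.

Choose vectors $a_1,\dots,a_k$ that represent the directions of $\cP$, lie in an open half-plane and are ordered counterclockwise. Any given direction can be made the last one. The \emph{weight} of a wall of direction $a_r$ is the number of rows $a_r$ with this wall minus the number of rows $-a_r$ with this wall.

\begin{lemma}\label{lem:plucker}
If $l\ge4$ and all walls of the directions $a_1,\dots,a_l$ are balanced, then all these walls have weight zero.
\end{lemma}

\begin{proof}
For a point $\Lambda$ let $\mu_r$ be the weight of the wall of direction $a_r$ through $\Lambda$, or $0$ if there is none. If there is such a wall and $r\le l$, its balance at $\Lambda$ says that $\sum_{i>r}\mu_i=\sum_{i<r}\mu_i$. Subtracting two such equations, we get
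\begin{equation}\label{eq:mu}
\mu_r+2(\mu_{r+1}+\dots+\mu_{r'-1})+\mu_{r'}=0
\end{equation}
wherever walls of directions $a_r$ and $a_{r'}$ meet, $r<r'\le l$.

Any two nonparallel walls meet. So \eqref{eq:mu} with $r'=r+1$ shows that, for some $\mu$, every wall of direction $a_r$ with $r\le l$ has weight $(-1)^r\mu$. Suppose that $\mu\ne0$. Then \eqref{eq:mu} with $r'=r+2$ shows that a wall of direction $a_{r+1}$ passes through every point where walls of directions $a_r$ and $a_{r+2}$ meet.

Let $m_r$ be the number of distinct walls of direction $a_r$. For $r<r'$ the walls of directions $a_r$ and $a_{r'}$ meet in $D_{rr'}=m_rm_{r'}\det(a_r,a_{r'})>0$ points. We have just shown that $D_{13}\le D_{12}$ and $D_{24}\le D_{34}$. This contradicts the Pl\"ucker relation
\[
D_{13}D_{24}=D_{12}D_{34}+D_{14}D_{23}.\qedhere
\]
\end{proof}

The second lemma is not needed for the statement about Puiseux polynomial bases.

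\begin{lemma}\label{lem:two}
Suppose that the monodromy of $\Horn(A,c)$ is maximally reducible. Then every unbalanced wall has exactly two vertices.
\end{lemma}

\begin{proof}
Let $C$ be unbalanced. In the notation of Section~\ref{sec:walls}, take an admissible point $\Lambda$, the solution $f$ of Lemma~\ref{lem:series}, and an active line $\ell_n$. Put $\sigma=s_0+nu$ and $\theta_z=z\,d/dz$. The equation $H_vf=0$ gives
\begin{equation}\label{eq:ode}
zP_v(\sigma+\theta_zv)f_n=P_{-v}(\sigma+\theta_zv)f_n .
\end{equation}
The two polynomials in $\theta_z$ have the same positive degree. So \eqref{eq:ode} is a Fuchsian equation with three singular points $0,z_*,\infty$.

\emph{Step 1: the form of $f_n$.} Let the singular curve of the Horn system be $\Delta(t,z)=0$, where the polynomial $\Delta$ is not divisible by $t$. Let $Z$ be $\C^*$ with $z_*$ and the zeros of $\Delta(0,z)$ removed. Write $x^{-s_0}f$ as a sum of linearly independent functions $\Phi_i$, each spanning an invariant line. A small loop around $t=0$ fixes the sum, so it fixes each $\Phi_i$. Therefore
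\[
f_n(z)=\sum_i\frac1{2\pi\sqrt{-1}}\oint\Phi_i(t,z)\,t^{-n-1}dt ,
\]
with the integrals taken over a small circle. If the circle is small enough, each integral can be continued along any given path in $Z$, and a loop in $Z$ multiplies it by a constant. Hence the span of the branches of $f_n$ is a direct sum of invariant lines.

These lines consist of solutions of \eqref{eq:ode}. Since that equation is Fuchsian, $f_n$ is a sum of linearly independent solutions of the form
\[
h=z^\alpha(1-z/z_*)^\lambda\cdot(\text{a polynomial}).
\]
The loop around $z=0$ acts unipotently on $f_n$, so all the exponents $\alpha$ are integers. As $f_n$ has infinitely many terms, some summand $h$ is not a Laurent polynomial. By the binomial series, its coefficient at $z^k$ is $\psi(k)$ for large $k$, where
\[
\psi(y)=z_*^{-y}R(y)\,\frac{\Gamma(y+\kappa)}{\Gamma(y+\kappa')},\qquad \kappa'\in\Z,\quad\kappa+\lambda\in\Z,
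\]
and $R$ is a nonzero polynomial. For $\lambda\in\Z$ we take $\kappa=\kappa'$.

\emph{Step 2: comparison of zeros.} By \eqref{eq:ode}, the rational functions $\psi(y+1)/\psi(y)$ and $P_v(\sigma+yv)/P_{-v}(\sigma+(y+1)v)$ agree at large integers, so they are equal. By \eqref{eq:rec}, the meromorphic function $\varphi(\sigma+yv)/\psi(y)$ therefore has period $1$. Its order is thus constant on each class $y+\Z$. Evaluating this order far to the right by \eqref{eq:ends}, we get
\begin{equation}\label{eq:order}
\ord(\sigma+yv)=p(\Lambda+yv)+\ord_y\psi\qquad\text{for all }y\in\C.
\end{equation}
Moving far to the left in the class of $y$ now gives
\[
q(\Lambda+yv)-p(\Lambda+yv)=[y\in\Z]-[y+\kappa\in\Z],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Since $C$ is unbalanced, $\kappa\notin\Z$. So $q-p$ equals $1$ at $\Lambda$, equals $-1$ at $\Lambda'=\Lambda-\kappa v$, and vanishes elsewhere. In particular $\Lambda'$ does not depend on $n$, and \emph{every admissible point has $q-p=1$}.

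Suppose that $\Lambda''=\Lambda+yv$ is a third vertex. Then $q(\Lambda'')=p(\Lambda'')>0$, and $\psi$ has no poles in $y+\Z$. Applying \eqref{eq:order} to each active line shows that $\Lambda''$ is admissible, a contradiction.
\end{proof}

\section{Polygons with maximally reducible monodromy}

\begin{definition}\label{def:exceptional}
A direction $a$ of $\cP$ is \emph{narrow} if $|\det(a,A_i)|\le2$ for all rows $A_i$ of $A(\cP)$. The polygon is \emph{exceptional} if it has four directions of which at least one is narrow, or more than four directions of which at least two are narrow.
\end{definition}

An exceptional polygon has at most eight directions. Indeed, if $a$ and $a'$ are distinct narrow directions, then the integer points $(\det(a,A_i),\det(a',A_i))$ lie in $[-2,2]^2$, and so on at most eight lines through the origin.

\begin{theorem}\label{thm:main}
For a convex lattice polygon $\cP$ consider the following conditions.
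\begin{itemize}
\item[(a)] $\cP$ is a zonotope, or the Minkowski sum of a triangle and segments parallel to its sides.
\item[(b)] For some $c$ the solution space of $\Horn(A(\cP),c)$ has a finite basis of Puiseux polynomials.
\item[(c)] For some $c$ the system $\Horn(A(\cP),c)$ has finite rank and maximally reducible monodromy.
\end{itemize}
Conditions {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If $\cP$ is not exceptional, then all three conditions are equivalent.
\end{theorem}

The theorem follows from the next two propositions. Example~\ref{ex:pentagon} then shows that the hypothesis in its last sentence cannot be dropped.

\begin{proposition}
If $\cP$ satisfies {\rm(a)}, then for some $c$ the system $\Horn(A(\cP),c)$ is holonomic and has a basis of pure Puiseux polynomials. Hence {\rm(b)} and {\rm(c)} hold.
\end{proposition}

\begin{proof}
The rows of $A(\cP)$ consist of pairs $\pm a_1,\dots,\pm a_l$ and, unless $\cP$ is a zonotope, the normals of a triangle. We have
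\[
(k\tau+e)_{kd}=k^{kd}\prod_{i=0}^{k-1}\Bigl(\tau+\frac{e+i}{k}\Bigr)_d .
\]
So $k$ copies of a row $a$ with parameters $(e+i)/k$ may be replaced by the single row $ka$ with parameter $e$, at the cost of rescaling $x_1$ and $x_2$. We may therefore work with a matrix $A$ in which the triangle, if present, is given by three rows $b_1,b_2,b_3$ with sum zero and with forms $L_1,L_2,L_3$. In that case we choose signs so that for each $\nu$ one of the $b_i$ is a positive integer multiple of $a_\nu$.

Let $L_\nu^\pm=\pm\langle a_\nu,s\rangle+c_\nu^\pm$ be the forms of the rows $\pm a_\nu$. Put
\begin{gather*}
N_0=-(L_1+L_2+L_3),\qquad N_\nu=-(L_\nu^++L_\nu^-),\\
\Sigma_\nu=\{s\in\R^2:L_\nu^+\le0,\ L_\nu^-\le0\}.
\end{gather*}
For a zonotope, everything that refers to the triangle is omitted. Choose arbitrary integers $c_1,c_2$, and integers $N_0,\dots,N_l\ge d_1(A)+d_2(A)$. Then choose integers $c_1^+,\dots,c_l^+$ in turn, each sufficiently negative. This moves the strip $\Sigma_\nu$ far in the direction $a_\nu$, so we can ensure that
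\begin{itemize}
\item parallel strips are disjoint, and no three strips meet;
\item $\Sigma_\nu\subset\{L_i>0\}$ whenever $b_i$ is a multiple of $a_\nu$.
\end{itemize}
The numbers chosen are linear coordinates on the space of parameters, and each was taken from an infinite set. The vectors $c$ so obtained are therefore Zariski dense. By Theorem~\ref{thm:DMS} and the remark after it, we can fix one for which the system is holonomic of rank $r(A)$.

Consider the following polygons:
\begin{itemize}
\item the triangle $\{L_1\le0,\ L_2\le0,\ L_3\le0\}$;
\item for each $\nu$, the trapezoid $\Sigma_\nu\cap\{L_{i'}\le0,\ L_{i''}\le0\}$, where $b_i=ka_\nu$ and $\{i,i',i''\}=\{1,2,3\}$;
\item for any two nonparallel strips, the parallelogram $\Sigma_\nu\cap\Sigma_{\nu'}$.
\end{itemize}
Each of them misses every strip that does not occur in its definition. So they are pairwise disjoint, and on each of them every form $L_\nu^\pm$ is either everywhere positive or everywhere nonpositive. The same holds for $L_1,L_2,L_3$; on a parallelogram two of these are positive, and so the third is negative.

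Thus Lemma~\ref{lem:cell} applies to each polygon, with $k=0$ for the parallelograms. Its inequalities follow from the choice of $N_0,\dots,N_l$. For a trapezoid, note that $M-kN$ is the value of $N_0+L_i$ on the line $L_\nu^+=-N_\nu$, which exceeds $N_0$.

Finally, expand the formula for $r(A)$ over the blocks $\{b_1,b_2,b_3\}$ and $\{\pm a_\nu\}$. In the notation of Lemma~\ref{lem:cell}:
\begin{itemize}
\item the triple with itself contributes $\delta_1\delta_2$;
\item the triple with a pair contributes $\alpha_1\delta_2+\alpha_2\delta_1-k\alpha_1\alpha_2$;
\item two nonparallel pairs contribute $\alpha_1\delta_2+\alpha_2\delta_1$;
\item a pair with itself or with a parallel pair contributes $0$.
\end{itemize}
So our polygons support $r(A)$ linearly independent pure Puiseux polynomial solutions, and these form a basis.
\end{proof}

\begin{proposition}\label{prop:nec}
Condition {\rm(b)} implies {\rm(a)}. If $\cP$ is not exceptional, then {\rm(c)} implies {\rm(a)}.
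\end{proposition}

\begin{proof}
We may assume that $\cP$ has $k\ge4$ directions, and we must show that it is a zonotope. If all walls are balanced, then by Lemma~\ref{lem:plucker} they all have weight zero. The rows then fall into opposite pairs, as required.

Assume (b). On an unbalanced wall, Lemma~\ref{lem:series} would give a convergent series solution with infinitely many terms. Expansions in monomials and logarithms on a Reinhardt domain are unique, so this solution would not be a Puiseux polynomial. Hence all walls are balanced.

Assume (c), and let $\cP$ be nonexceptional. The wall $C_i$ has at least $|\det(A_i,A_j)|$ vertices for every $j$. By Lemma~\ref{lem:two}, the direction of an unbalanced wall is therefore narrow. If there is no narrow direction, all walls are balanced. Otherwise $k\ge5$ and exactly one direction is narrow. Make it the last one and apply Lemma~\ref{lem:plucker} with $l=k-1$. The rows of the other directions fall into opposite pairs. Since all the rows sum to zero, so do those of the last direction.
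\end{proof}

Thus (c) can hold without (a) only if some solution branches away from the coordinate axes. More precisely, we have the following.

\begin{corollary}
A polygon $\cP$ satisfies {\rm(a)} if and only if, for some $c$, the solution space of $\Horn(A(\cP),c)$ has a finite basis of functions $x^\alpha R(x)$ with $\alpha\in\C^2$ and $R$ rational.
\end{corollary}

\begin{proof}
One implication is part of Theorem~\ref{thm:main}. Given such a basis, the monodromy is maximally reducible. Suppose that some wall is unbalanced, and use this basis in the proof of Lemma~\ref{lem:two}. Each integral in Step~1 is then a power of $z$ times a rational function, so $\lambda$ and $\kappa$ are integers. This contradicts Step~2. Hence all walls are balanced, and (a) follows as in Proposition~\ref{prop:nec}.
\end{proof}

\begin{example}\label{ex:pentagon}
\emph{A pentagon that satisfies {\rm(c)} but not {\rm(a)}.} Let $\cP$ have the vertices $(0,0)$, $(1,0)$, $(2,1)$, $(1,2)$, $(0,1)$. It has five sides and four directions, so (a) fails. Take
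\[
A(\cP)=\begin{pmatrix}-1&0\\0&-1\\1&1\\1&-1\\-1&1\end{pmatrix},\qquad c=(0,0,1,-1,-1).
\]
This is the matrix of Horn's series $G_1$. Up to signs it is also the running example of~\cite{CDR}, where the parameters are different. Write $(x,y)$ for $(x_1,x_2)$, and put $\sigma=\theta_1+\theta_2+1$ and $\delta=\theta_1-\theta_2$. The Horn operators are
\[
H_1=x\sigma(\delta-1)-\theta_1(\delta+1),\qquad H_2=-y\sigma(\delta+1)+\theta_2(\delta-1).
\]

\emph{The rank is at most three.} We have $(y\sigma-\theta_2)H_1+(x\sigma-\theta_1)H_2=-2H_3$, where $H_3=xy\,\sigma(\sigma+1)-\theta_1\theta_2$. Let $\xi,\eta$ be the symbols of $\theta_1,\theta_2$. The principal symbols of $H_1,H_2,H_3$ are
\[
(\xi-\eta)\bigl(x(\xi+\eta)-\xi\bigr),\qquad(\xi-\eta)\bigl(\eta-y(\xi+\eta)\bigr),\qquad xy(\xi+\eta)^2-\xi\eta .
\]
For $x+y\ne1$ the first two span the quadratic forms divisible by $\xi-\eta$. For $4xy\ne1$ the third is not such a form. So at a generic point a solution is determined by its value and its two first derivatives. The symbols do not all vanish identically over any curve, so the system is also holonomic as a $D$-module.

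\emph{Three solutions.} Both operators clearly annihilate $1/x$ and $1/y$. Put $z=xy$ and $\beta_n=\binom{2n}{n}$, and let
\[
f=\frac{4xy-x-y}{xy\sqrt{1-4xy}}=\Bigl(4-\frac1x-\frac1y\Bigr)\sum_{n\ge0}\beta_nz^n .
\]
We compute
\[
H_1z^n=-(2n+1)xz^n-nz^n,\qquad H_1\frac{z^n}{x}=-4nz^n,\qquad H_1\frac{z^n}{y}=-2nxz^{n-1}.
\]
Hence
\[
H_1f=x\sum_{n\ge0}\bigl(2(n+1)\beta_{n+1}-4(2n+1)\beta_n\bigr)z^n=0 .
\]
Interchanging $x$ and $y$ gives $H_2f=0$.

Thus $1/x$, $1/y$, $f$ is a basis of solutions. The monodromy group is generated by $\operatorname{diag}(1,1,-1)$, so it is maximally reducible. This disproves \cite[Theorem~6.1]{ST} as stated. By Theorem~\ref{thm:main} no choice of parameters gives this pentagon a Puiseux polynomial basis, so \cite[Corollary~6.7]{ST} fails as well.
\end{example}

\end{document}
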